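\documentclass[letterpaper,11pt]{article}

\usepackage{jheppub}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareRobustCommand{\Sec}[1]{sec.~\ref{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\nn}{\nonumber}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Joint Track Functions in the Ultraviolet: Factorization onto a Universal Non-Gaussian Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Correlations between the energy carried by hadrons of different quantum numbers are described by joint track functions, which are non-perturbative functions of several variables obeying a non-linear evolution equation. Lee and Moult, who introduced them, argued from their integer moments that they collapse to a delta function in the ultraviolet. In this paper we determine both the rate of the collapse and the limiting shape, for any number of quantum numbers. The shape is not Gaussian. In QCD with three to six flavors it factorizes into a perturbative random scale, which depends only on whether the parton is a quark or a gluon, and a flavor independent stable law, which carries all remaining information about hadronization. The index $p$ of the stable law is fixed by the twist-two anomalous dimension at non-integer spin. For five flavors $p\simeq1.92$, and the width scales as $\alpha_s^{0.33}[\ln(1/\alpha_s)]^{-0.78}$. Since $p<2$, the limit has infinite variance, and its width is not given by any of the moments that enter energy correlators. We prove this for the leading order evolution with arbitrary initial distributions. The same exponents and the same perturbative factor hold at any fixed loop order, provided that the track functions remain non-negative.}

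\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%

Detectors at colliders record hadrons, while calculations in quantum chromodynamics (QCD) are done with quarks and gluons. Factorization theorems \cite{CSS} connect the two through non-perturbative matrix elements, whose scale dependence is calculable. In favorable cases the renormalization group (RG) erases most of the initial data, and a matrix element approaches a form that can be predicted from first principles. The asymptotic quark and gluon momentum fractions of the proton are a familiar example.

For measurements of the energy carried by a subset of hadrons, the relevant matrix elements are track functions \cite{Chang1,Chang2}, whose moments enter energy correlators \cite{Rethinking}. Their evolution is non-linear, and is known at next-to-leading order \cite{Li,Jaarsma,Chen1,Chen2}. Lee and Moult \cite{LM,LM2} extended this framework to the correlators $\langle\cE_{R_1}\cdots\cE_{R_k}\rangle$ of several quantum numbers by introducing joint track functions. Since then track functions have been measured \cite{ATLAS}, applied to jets in proton and heavy ion collisions \cite{LMW,BGP}, and generalized to detectors with arbitrary energy weights \cite{GLM}.

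Much less is known about where the non-linear evolution leads. The analysis of integer moments in refs.~\cite{Jaarsma,LM} indicates that all central moments vanish in the ultraviolet (UV), so that the distribution tends to a delta function. This is a law of large numbers, and to our knowledge it is the strongest statement available about the asymptotic distribution. It does not say how narrow the distribution becomes, what shape it takes, or which parts of the non-perturbative input survive. A Gaussian would be a natural guess, since the energy fraction is a sum over many independently hadronizing partons, and since truncated Gaussians describe track functions well at collider energies \cite{Jaarsma}.

In this paper we answer these questions, and find that the Gaussian guess fails. Let $x=(x_1,\ldots,x_k)$ be the measured energy fractions and $t\simeq\beta_0^{-1}\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]$. We prove that, in distribution,
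\begin{align}\label{eq:intro}
\frac{x-m}{t^{-3/(2p)}\,e^{-vt}}\;\longrightarrow\; D^{1/p}\,Z\,.
\end{align}
The exponents $p$ and $v$, and the law of the positive variable $D$, follow from the leading order splitting functions. The vector $Z$ is independent of $D$ and has a stable law of index $p$. Neither $m$ nor the law of $Z$ depends on the fragmenting parton. The $2n_f+1$ functions of $k$ variables in ref.~\cite{LM} are thereby reduced to $k$ numbers and a single measure on the sphere $S^{k-1}$.

The mechanism is the freezing transition of branching processes \cite{DerridaSpohn}. Related transitions have been discussed in cascade models of multiparticle production \cite{Peschanski,DDK}, and the associated traveling waves are familiar from small-$x$ evolution \cite{MP}. The power $3/2$ is Bramson's logarithmic delay \cite{Bramson}, and $D$ is the limit of a derivative martingale \cite{LalleySellke,BK}. The closest earlier result is that of Buraczewski, Kolesko and Meiners \cite{BKM}. They proved a limit of the form \eqref{eq:intro} for kinetic equations with one particle species, one variable and a finite branching rate, using the theory of extremes of single-type branching random walks \cite{Aidekon,Madaule}. Their theorem does not cover QCD, which has an infinite emission rate and several species with different means. Quark-gluon mixing cannot be dropped, since we will see that $p>2$ for gluons alone. We therefore give a direct proof. It borrows the idea of matching to the diffusive region ahead of the front from refs.~\cite{HNRR,NRR}, and that of treating the non-linearity as a source obeying a sum rule from ref.~\cite{BBD}.

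The paper is arranged as follows. In \Sec{sec:formalism} we set up the evolution equation and locate the freezing point. In \Sec{sec:theorem} we state the factorization theorem, which we prove in \Sec{sec:proof}. In \Sec{sec:scaling} we apply it to electric charges and compare it with the moments probed by energy correlators. Our conclusions are in \Sec{sec:conc}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Joint Track Functions and Their Evolution}\label{sec:formalism}
%%%%%%%%%%%%%%%%%%%%%%

In this section we write the evolution in Fourier space, and collect the properties of the anomalous dimensions that we need. We take $N_c=3$ and a fixed number $3\le n_f\le6$ of massless flavors. The letters $C$ and $c$ denote positive constants that may change from line to line.

%%%%%%%%%%%%%%%%%%%%%%
\subsection{Review of Joint Track Functions}\label{sec:review}
%%%%%%%%%%%%%%%%%%%%%%

The joint track function $T_i(x;\mu)$ is the normalized distribution of the energy fractions $x\in[0,1]^k$ carried by hadrons with properties $R_1,\ldots,R_k$ in the fragmentation of parton $i$. Its operator definition is given in ref.~\cite{LM}. With $a_s=\alpha_s/(4\pi)$, we define
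\begin{align}
t=\int_{\mu_0^2}^{\mu^2}\frac{\df\mu'^2}{\mu'^2}\,a_s(\mu')\,,\qquad
\phi_i(t,\xi)=\big\langle e^{\im\xi\cdot(x-m)}\big\rangle_i\equiv\int\df^kx\,e^{\im\xi\cdot(x-m)}\,T_i(x;\mu)\,.
\end{align}
At large $t$ we have $a_s\propto e^{-\beta_0t}$, where $\beta_0=11-2n_f/3\ge7$. Momentum conservation makes the evolution equation independent of the constant vector $m$, which we fix in \Sec{sec:integer}. The equation of ref.~\cite{LM} reads
\begin{align}\label{eq:RG}
\partial_t\phi_i(\xi)=\sum_{jl}\int_0^1\df z\,K_{i\to jl}(z)\big[\phi_j(z\xi)\,\phi_l(\bar z\xi)-\phi_i(\xi)\big]+R_i(t,\xi)\,,
\end{align}
where $\bar z=1-z$ and the sum runs over the leading order channels,
\begin{align}
K_{q\to qg}=2C_F\frac{1+z^2}{\bar z}\,,\quad
K_{g\to gg}=2C_A\Big[\frac z{\bar z}+\frac{\bar z}z+z\bar z\Big]\,,\quad
K_{g\to q\bar q}=2T_F(z^2+\bar z^2)\,.
\end{align}
We abbreviate this sum and integral as $\int K$. The term $R_i$ contains the higher order kernels. We treat two cases together.

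\paragraph{Leading order (LO).} Here $R_i=0$, and the initial data are arbitrary probability distributions of bounded support. As in refs.~\cite{Waalewijn,Elder}, the solution can be described by a cascade in which partons split independently at the rates $K$. The total rate is infinite. Nevertheless, the cascade exists as a homogeneous multitype fragmentation \cite{Bertoin}, because the harder daughter changes type at a finite rate and $\int K\min(z,\bar z)<\infty$. Let the partons $a$ present at time $s$ have types $j_a$ and energy fractions $z_a(s)$, with $\sum_az_a=1$. Then
\begin{align}\label{eq:cascade}
\phi_i(t,\xi)=\bE_i\prod_a\phi_{j_a}\big(t-s,\,z_a(s)\,\xi\big)\,,\qquad0\le s\le t\,,
\end{align}
where $\bE_i$ averages over cascades started by parton $i$. This is the only solution of bounded support, since the moments obey a triangular system of ordinary differential equations.

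\paragraph{Higher orders (HO).} Here $R_i$ is a finite sum of terms $a_s^L\int K^{(L)}\prod_a\phi_{j_a}(z_a\xi)$, with $L\ge1$ and $\sum_az_a=1$. We make two assumptions. The first is that the kernels are bounded linear functionals on Lipschitz functions of the $z_a$, as delta functions and plus distributions are. The second is that the $T_i$ remain probability distributions on $[0,1]^k$. This is automatic at LO, but is not guaranteed in the $\overline{\rm MS}$ scheme beyond it.

Since the evolution preserves the normalization, we may subtract one from each product in $R_i$. The product is the characteristic function of the bounded variable $\sum_az_a(x_a-m)$. After the subtraction its Lipschitz norm is $O(|\xi|)$, and it is $O(|\xi|^2)$ once the linear term is also removed. In both cases, therefore,
\begin{align}\label{eq:R}
R_i=\im\,\xi\cdot r_i(t)+\tilde R_i\,,\qquad|r_i|\le Ce^{-7t}\,,\qquad|\tilde R_i|\le Ce^{-7t}\min(|\xi|,|\xi|^2)\,.
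\end{align}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Freezing Point}\label{sec:freezing}
%%%%%%%%%%%%%%%%%%%%%%

Linearizing the LO equation in $u=1-\phi$ gives the operator
\begin{align}
(Lu)_i(\xi)=\int K\big[u_j(z\xi)+u_l(\bar z\xi)-u_i(\xi)\big]\,.
\end{align}
On functions homogeneous of degree $n>0$, it acts as $-\Gamma(n)$, where $\Gamma(n)$ is the one-loop matrix of twist-two anomalous dimensions at spin $J=n+1$. On flavor non-singlet vectors $\Gamma(n)$ equals $\gamma_{qq}$. Its singlet block has the entries
\begin{align}
\gamma_{qq}&=C_F\Big[4S_1(J)-3-\frac2{J(J+1)}\Big]\,,&
\gamma_{gq}&=-\frac{2C_F(J^2+J+2)}{(J-1)J(J+1)}\,,\nn\\
\gamma_{gg}&=4C_A\Big[S_1(J)-\frac1{J(J-1)}-\frac1{(J+1)(J+2)}\Big]-\beta_0\,,&
\gamma_{qg}&=-\frac{2n_f(J^2+J+2)}{J(J+1)(J+2)}\,,
\end{align}
with $S_1(J)=\psi(J+1)+\gamma_E$. The smallest eigenvalue of $\Gamma(n)$ is
\begin{align}\label{eq:lambda}
\lambda(n)=\frac12\Big[\gamma_{qq}+\gamma_{gg}-\sqrt{(\gamma_{gg}-\gamma_{qq})^2+4\gamma_{gq}\gamma_{qg}}\,\Big]\,.
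\end{align}
It is simple, and has a positive eigenvector $h_i(n)$, which we normalize by $h_g=1$. Momentum conservation gives $\lambda(1)=0$. The entries of $e^{-\Gamma(n)}$ are averages of sums of $z_a^n$, and so are log-convex in $n$. By Kingman's theorem \cite{Kingman} the same is true of the spectral radius, so $\lambda$ is concave. It is also analytic and not linear, so that $n\lambda'(n)-\lambda(n)$ is strictly decreasing.

We define the freezing point $p$ and the rate $v$ by
\begin{align}\label{eq:pv}
p\,\lambda'(p)=\lambda(p)\,,\qquad v=\frac{\lambda(p)}p\,.
\end{align}
The ratio $\lambda(n)/n$ increases for $n<p$ and decreases for $n>p$. To locate $p$, we use that at $n=2$
\begin{align}
\gamma_{qq}&=\frac{50}9\,,&\gamma_{gg}&=\frac{42}5+\frac{2n_f}3\,,&\gamma_{gq}\gamma_{qg}&=\frac{98n_f}{135}\,,\nn\\
\gamma_{qq}'&=\frac{8\pi^2}9-\frac{385}{54}\,,&\gamma_{gg}'&=2\pi^2-\frac{4319}{300}\,,&(\gamma_{gq}\gamma_{qg})'&=-\frac{13}{15}\gamma_{gq}\gamma_{qg}\,.
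\end{align}
At $n=3/2$ one has $S_1=46/15-2\ln2$, which gives $\gamma_{qq}=4.657$, $\gamma_{gg}=5.203+2n_f/3$ and $\gamma_{gq}\gamma_{qg}=1.193\,n_f$. The resulting values are shown in table~\ref{tab:values}.

\begin{table}
\centering
\begin{tabular}{c|ccc|cc}
$n_f$&$\lambda(3/2)$&$\lambda(2)$&$2\lambda'(2)$&$p$&$v$\\\hline
3&3.65&5.14&4.49&1.84&2.58\\
4&3.55&5.07&4.62&1.89&2.54\\
5&3.48&5.02&4.70&1.92&2.51\\
6&3.42&4.97&4.77&1.95&2.49
\end{tabular}
\caption{Values of the closed expression \eqref{eq:lambda}. The last two columns are approximate solutions of eq.~\eqref{eq:pv}, and are not used in the proof.}
\label{tab:values}
\end{table}

In every row $2\lambda'(2)<\lambda(2)$, so $p$ exists and $p<2$. In every row $\frac23\lambda(3/2)<\frac12\lambda(2)$, so $p>3/2$. Concavity gives $\lambda(p)\le\lambda(2)-(2-p)\lambda'(2)$, and hence $v\le[2\lambda(2)-\lambda'(2)]/3<2.7$. The numerical input to the proof is thus
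\begin{align}\label{eq:ineq}
0<\kappa\equiv\frac2p-1<\frac13<1-\frac1p\,,\qquad\zeta\equiv3-v>0\,,\qquad\frac{32}9+\frac{\lambda(2)}2>6\,.
\end{align}
In pure Yang-Mills theory one finds instead $2\lambda'(2)=10.69>\lambda(2)=8.4$, so that $p>2$. It is the quarks that move the freezing point below the second moment.

%%%%%%%%%%%%%%%%%%%%%%
\subsection{Integer Moments}\label{sec:integer}
%%%%%%%%%%%%%%%%%%%%%%

The means obey $\partial_t\langle x\rangle=-\Gamma(1)\langle x\rangle+r$. The matrix $\Gamma(1)$ annihilates the constant flavor vector $\one$. Its other eigenvalues are $32/9+2n_f/3$ in the singlet sector and $32/9$ in the non-singlet sector.\footnote{Ref.~\cite{LM} quotes the singlet rate for all differences of first moments. Non-singlet differences, which include the mean charge asymmetry, decay at the slower rate $32/9$.} All the means therefore converge to a common value, which we choose as $m$, and
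\begin{align}\label{eq:delta}
\delta_i(t)\equiv\langle x\rangle_i-m=O(e^{-32t/9})\,.
\end{align}
At LO, $m=(16\langle x\rangle_g+3n_f\langle x\rangle_{\rm av})/(16+3n_f)$ at any scale, where $\langle x\rangle_{\rm av}$ is the average over quarks and antiquarks.

For integer $N\ge2$ there is a flavor independent symmetric tensor $C^{(N)}$ such that
\begin{align}\label{eq:integer}
\big\langle(x-m)^{\otimes N}\big\rangle_i=e^{-\lambda(N)t}\big[h_i(N)\,C^{(N)}+o(1)\big]\,.
\end{align}
Indeed, the moments of order $N$ evolve with the matrix $-\Gamma(N)+O(a_s)$, and are sourced by products of lower moments whose orders $n$ add up to $N$ \cite{Jaarsma,LM}. Since $p<2$, we have $\lambda(n)/n>\lambda(N)/N$ for $2\le n<N$, and also $32/9>v>\lambda(N)/N$. By induction the source is exponentially smaller than $e^{-\lambda(N)t}$. As $a_s$ is integrable in $t$, variation of constants and Gr\"onwall's inequality give eq.~\eqref{eq:integer}.

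We will also use that at LO the variance $\mathcal V_i$ of a linear combination $\theta\cdot x$ has a non-negative source,
\begin{align}\label{eq:variance}
\partial_t\mathcal V_i=-[\Gamma(2)\mathcal V]_i+\int K\,\big[\theta\cdot(z\delta_j+\bar z\delta_l-\delta_i)\big]^2\,.
\end{align}

%%%%%%%%%%%%%%%%%%%%%%
\section{A Factorization Theorem for Joint Track Functions}\label{sec:theorem}
%%%%%%%%%%%%%%%%%%%%%%

Having identified the exponents $p$ and $v$, we can state our main result. We write $h_i=h_i(p)$ and $y_+=\max(y,0)$, and define
\begin{align}\label{eq:defs}
w(t)=t^{-3/(2p)}e^{-vt}\,,\qquad V_a(t)=p\ln\frac1{z_a(t)}-pv\,t\,,\qquad D_t=\sum_ah_{j_a}(V_a)_+\,e^{-V_a}\,.
\end{align}
The variables $V_a$ and $D_t$ always refer to the LO cascade, and contain no non-perturbative input.

\begin{theorem}
Let $3\le n_f\le6$, and let $T_i$ evolve as in case LO or HO of \Sec{sec:review}.
\begin{enumerate}
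\item[(a)] For every parton $i$ and every $\theta\in\mathbb R^k$,
\begin{align}\label{eq:main}
\lim_{t\to\infty}\big\langle e^{\im\theta\cdot(x-m)/w(t)}\big\rangle_i=\Phi_i\big(\Psi(\theta)\big)\,.
\end{align}
The function $\Psi$ is independent of $i$. For some finite positive measure $\Sigma$ it has the form
\begin{align}\label{eq:stable}
\Psi(\theta)=\int_{S^{k-1}}\df\Sigma(e)\,|\theta\cdot e|^p\Big[1-\im\tan\frac{\pi p}2\;\mathrm{sgn}(\theta\cdot e)\Big]\,.
\end{align}
\item[(b)] The function $\Phi_i(s)=\bE_i\,e^{-sD}$ is the Laplace transform of $D=\lim D_t$, which is almost surely positive and finite. It is the same for all quarks and antiquarks, and for $s>0$ it satisfies
\begin{gather}
-pv\,s\,\Phi_i'(s)=\int K\big[\Phi_j(z^ps)\,\Phi_l(\bar z^ps)-\Phi_i(s)\big]\,,\label{eq:wave}\\
1-\Phi_i(s)\sim h_i\,s\ln(1/s)\quad\text{as }s\to0\,.\label{eq:tail}
\end{gather}
\item[(c)] At LO, $\mathrm{Re}\,\Psi(\theta)>0$ unless $\theta\cdot x$ takes one and the same fixed value in all the initial distributions. In case HO, $\Psi(\theta)$ tends to its LO value as $\alpha_s(\mu_0)\to0$ with the initial distributions held fixed.
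\item[(d)] Let $Z$ have the characteristic function $e^{-\Psi}$. For $0<n<p$,
\begin{align}\label{eq:fractional}
\lim_{t\to\infty}\frac{\big\langle|\theta\cdot(x-m)|^n\big\rangle_i}{w(t)^n}=\bE_i\big[D^{n/p}\big]\;\bE|\theta\cdot Z|^n<\infty\,.
\end{align}
\end{enumerate}
\end{theorem}

Since $\Psi$ is homogeneous of degree $p$, eq.~\eqref{eq:main} is equivalent to eq.~\eqref{eq:intro}. The dependence on the parton sits entirely in $\Phi_i$. The dependence on hadronization, on the choice of quantum numbers, and on the higher order kernels sits entirely in $m$ and $\Psi$. A convergent integral representation of $\Psi$ is given in eq.~\eqref{eq:Psi}.

The physical picture is as follows. The fluctuation $x-m$ is a sum of independent contributions weighted by the $z_a$. A Gaussian would emerge if $\sum_az_a^2$ were shared among many partons. For $p<2$ this sum is instead dominated by the few hardest partons, whose energy fractions are of order $w(t)$.

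%%%%%%%%%%%%%%%%%%%%%%
\section{Renormalization Group Analysis}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%

We now prove the theorem. We first rewrite the linear evolution as a random walk without drift, and use it to construct $D$. A rough bound on the solution then shows that the non-linear terms form a source that is integrable in time. This determines the solution at small $\xi$, and defines $\Psi$. A final short stretch of evolution converts this information into eq.~\eqref{eq:main}.

%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Tagged Parton}
%%%%%%%%%%%%%%%%%%%%%%

Fix $\theta$, and parametrize the ray through it by
\begin{align}\label{eq:frame}
\xi=\theta\,e^{vt-y/p}\,.
\end{align}
If $u_i(t,\xi)=h_ie^{-y}F_i(t,y)$, the relation $\Gamma(p)h=pv\,h$ gives $(\partial_t-L)u=h\,e^{-y}(\partial_t-G)F$, with
\begin{align}
(GF)_i(y)=-pv\,F_i'(y)+\sum_j\int\Pi_{ij}(\df y')\big[F_j(y+y')-F_i(y)\big]\,.
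\end{align}
Here every daughter of $i$, of type $j$ and momentum fraction $z'\in\{z,\bar z\}$, contributes $(h_j/h_i)z'^pK\df z$ to $\Pi_{ij}$ at $y'=p\ln(1/z')$.

The operator $G$ generates a process $(S_t,J_t)$, consisting of a position and a parton type. The position drifts down at speed $pv$ and jumps only upwards, with a jump density that falls as $e^{-y'}$. This process describes a tagged parton \cite{Bertoin,Stephenson}, reweighted by $h\,e^{-V}$. For any non-negative functional $F$ of the history of a parton,
\begin{align}\label{eq:tag}
\bE_i\sum_ah_{j_a}e^{-V_a(t)}\,F[V_a,j_a]=h_i\,\bE\,F[S,J]\,,\qquad(S_0,J_0)=(0,i)\,.
\end{align}
Below, $\bE_y$ and $\bP_y$ refer to the process started at $S_0=y$, with any type.

On plane waves $e^{\im\nu y}$, the operator $G$ becomes the DGLAP matrix at complex spin,
\begin{align}
G(\nu)=pv(1-\im\nu)-H^{-1}\Gamma(p-\im p\nu)H\,,\qquad H=\mathrm{diag}(h_i)\,.
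\end{align}
For real $\nu$, the quantity $\mathrm{Re}\,G_{ii}+\sum_{j\ne i}|G_{ij}|$ is at most $-\int\Pi_{ii}(\df y)(1-\cos\nu y)$. Soft emission gives $\Pi_{ii}$ a density of at least $c/y$ on $(0,1)$. In the maximum row sum norm we thus have
\begin{align}\label{eq:decay}
\|e^{tG(\nu)}\|\le(1+\nu^2)^{-ct}\,.
\end{align}
The matrix $G(0)$ generates an irreducible Markov chain, with stationary distribution $\varpi$. For complex $\nu$ near zero, analytic perturbation theory gives
\begin{align}\label{eq:spectral}
e^{tG(\nu)}=e^{t\Lambda(\nu)}\,\mathsf r(\nu)\,\ell(\nu)^T+O(e^{-ct})\,,\qquad\mathsf r(0)=\one\,,\quad\ell(0)=\varpi\,,
\end{align}
with an analytic remainder, and
\begin{align}
\Lambda(\nu)=pv(1-\im\nu)-\lambda(p-\im p\nu)=-\tfrac12\sigma^2\nu^2+O(\nu^3)\,.
\end{align}
The linear term vanishes by eq.~\eqref{eq:pv}, so $S$ has no mean drift. Equation~\eqref{eq:decay} shows that $\sigma^2=-p^2\lambda''(p)>0$. We normalize the eigenvectors so that $\nu\to-\nu$ acts as complex conjugation for real $\nu$. Then $\chi=\im\ell'(0)$ is a real vector.

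For $t$ larger than some $t_0$, the propagator has the matrix density $P_t(y)=\int\frac{\df\nu}{2\pi}e^{-\im\nu y}e^{tG(\nu)}$. By eqs.~\eqref{eq:decay} and \eqref{eq:spectral},
\begin{align}\label{eq:local}
\|P_t(y)\|\le\frac C{\sqrt t}\,,\qquad\sqrt t\,P_t(y)\to\frac{\one\varpi^T}{\sqrt{2\pi\sigma^2}}\quad\text{at fixed }y\,.
\end{align}
We need two further estimates. The first concerns the difference between the propagator and its mirror image, $Q_t(y,y')=P_t(y'-y)-P_t(y'+y)$.

\begin{lemma}\label{lem:image}
For $y>0$ and $t\ge t_0$,
\begin{align}\label{eq:imagebound}
\|Q_t(y,y')\|\le C(1+|y'|)\min\big(t^{-1},\,y\,t^{-3/2}\big)\,.
\end{align}
There is a bounded vector valued function $\mathsf q$ such that, at fixed $r$ and $y'$ and uniformly in $y>0$,
\begin{align}\label{eq:imagelimit}
\frac{t^{3/2}}y\,Q_{t-r}(y,y')=\sqrt{\frac2\pi}\,\frac{e^{-y^2/(2\sigma^2t)}}{\sigma^3}\,\one(y'\varpi+\chi)^T+\mathsf q\Big(\frac y{\sqrt t}\Big)\varpi^T+o(1)\,.
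\end{align}
\end{lemma}

\begin{proof}
We have
\begin{align}
Q_t(y,y')=\frac\im\pi\int_0^\infty\df\nu\,\sin(\nu y)\,B_t(\nu)\,,\qquad B_t(\nu)=e^{-\im\nu y'}e^{tG(\nu)}-e^{\im\nu y'}e^{tG(-\nu)}\,.
\end{align}
We claim that $\|B_t(\nu)\|\le C(1+|y'|)\,\nu\,(1+\nu^2)^{-ct}$. Away from $\nu=0$ this follows from eq.~\eqref{eq:decay}. Near $\nu=0$ we use eq.~\eqref{eq:spectral}. Under $\nu\to-\nu$ the phase changes by $O(\nu|y'|)$, the eigenvectors by $O(\nu)$, and the remainder by $O(\nu e^{-ct})$. The factor $e^{t\Lambda}$ changes by $O(t\nu^3e^{-ct\nu^2})=O(\nu e^{-ct\nu^2/2})$. This proves the claim, and $|\sin\nu y|\le\min(1,\nu y)$ then gives eq.~\eqref{eq:imagebound}.

The same expansion shows that
\begin{align}
\sqrt t\,B_{t-r}\Big(\frac\nu{\sqrt t}\Big)\to-2\im\nu\,e^{-\sigma^2\nu^2/2}\Big\{\one(y'\varpi+\chi)^T+\im\Big[\mathsf r'(0)+\frac{\Lambda'''(0)}6\nu^2\,\one\Big]\varpi^T\Big\}\,.
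\end{align}
By the claim, the convergence is dominated even after multiplication by $\nu$. Since $|\sin(\nu y/\sqrt t)|\le\nu y/\sqrt t$, we may insert the limit uniformly in $y$. The Gaussian integral gives eq.~\eqref{eq:imagelimit}.
\end{proof}

The second estimate is a ballot bound of a standard type, which we prove for completeness. Let $\omega(t)=(1+t)^{-3/2}\ln^2(2+t)$.

\begin{lemma}\label{lem:ballot}
Let $\tau$ be the first time at which $S\le0$. For $y,t\ge0$,
\begin{align}\label{eq:ballot}
\bP_y(\tau>t)\le C\,\frac{y+\ln(2+t)}{\sqrt{1+t}}\,,\qquad\bE_y\big[e^{-\kappa S_t};\,\tau>t\big]\le C(1+y)\,\omega(t)\,.
\end{align}
\end{lemma}

\begin{proof}
Only large $t$ needs an argument. We prove the first bound both for $S$ and for its time reversal with respect to the invariant measure $\varpi\otimes\df y$. The reversed process also has zero mean drift and variance $\sigma^2$, but it jumps downwards.

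Set $\epsilon=t^{-1/2}$, and stop the martingale $e^{-\epsilon S_s-s\Lambda(\im\epsilon)}\mathsf r_{J_s}(\im\epsilon)$ at $\min(\tau,t)$. If $U\ge0$ is the size of the largest downward jump before time $t$, we obtain
\begin{align}
e^{-\epsilon y}\le(1+C\epsilon)\Big[\bE\,e^{\epsilon U}-\big(1-e^{-t\Lambda(\im\epsilon)}\big)\bP_y(\tau>t)\Big]\,.
\end{align}
Summing over jumps gives $\bE\,e^{U/2}\le Ct$. By Jensen's inequality, $\bE\,e^{\epsilon U}\le(Ct)^{2\epsilon}\le1+C\epsilon\ln t$. Since $t\Lambda(\im\epsilon)\to\sigma^2/2$, the first bound follows.

For the second bound, apply the killed evolution to the function $e^{-\kappa y}$ in three steps of length $t/3$. After one step its $L^1(\varpi\otimes\df y)$ norm is at most $Ct^{-1/2}\ln t$, by the first bound for the reversed process. After two steps its supremum is at most $Ct^{-1}\ln t$, by eq.~\eqref{eq:local}. The third step multiplies this by $\bP_y(\tau>t/3)$.
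\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Perturbative Factor}
%%%%%%%%%%%%%%%%%%%%%%

By eq.~\eqref{eq:tag}, $W_t=\sum_ah_{j_a}e^{-V_a}$ is a positive martingale. Let $\bar\tau_A$ be the first time at which some $V_a$ reaches $-A$. Doob's inequality and lemma~\ref{lem:ballot} give
\begin{align}\label{eq:W}
\bP(\bar\tau_A<\infty)\le Ce^{-A}\,,\qquad\bE_i[W_t;\,\bar\tau_A>t]\le C\,\frac{A+\ln(2+t)}{\sqrt{1+t}}\,.
\end{align}
Hence the almost sure limit of $W_t$ is zero, and $\min_aV_a\to\infty$.

\begin{lemma}\label{lem:D}
Almost surely $D_t\to D$ with $0<D<\infty$, and eq.~\eqref{eq:tail} holds.
\end{lemma}

\begin{proof}
Since $S$ has no mean drift, there are constants $d_j\ge0$ such that $S_t+d_{J_t}$ is a martingale. Take $A\ge1$ and put $y_a=V_a+A$. Then
\begin{align}
N_t=\sum_ah_{j_a}(y_a+d_{j_a})\,e^{-y_a}\,,
\end{align}
stopped at $\bar\tau_A$, is a martingale. It is non-negative because the $V_a$ never jump downwards, so it has a finite limit $N$. On the event $\bar\tau_A=\infty$ we have $|e^AN_t-D_t|\le CA\,W_t\to0$. Letting $A\to\infty$ shows that $D_t$ converges almost surely, and that $N=e^{-A}D$ outside an event of probability $Ce^{-A}$.

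When a parton at $y$ splits, $N_t$ jumps by at most $C(1+y)e^{-y}$. For a soft emission the jump carries an extra factor $\min(z,\bar z)$, because the hard daughter keeps its type. The squared jump is therefore integrable against $K$, and eq.~\eqref{eq:tag} gives
\begin{align}
\sup_t\mathrm{Var}\,N_t\le Ce^{-A}\int_0^\infty\df t\;\bE_A\big[(1+S_t)^2e^{-S_t};\,\tau>t\big]\le Ce^{-A}A^{2/3}\,.
\end{align}
In the last step we used $S_t\ge A/2$ for $t\le A/(2pv)$, and lemma~\ref{lem:ballot} at later times. Thus $N_t$ converges in $L^2$, and $\bE_iN=h_i(A+d_i)e^{-A}$. It follows that
\begin{align}
1-\Phi_i(e^{-A})=\bE_iN+O(\bE_iN^2)+O(e^{-A})=h_iA\,e^{-A}\big[1+O(A^{-1/3})\big]\,,
\end{align}
which is eq.~\eqref{eq:tail}.

In particular, $D>0$ with positive probability. At time one the cascade contains infinitely many gluons. Each starts an independent cascade with its own limit $D^{(a)}$, and $D\ge e^{-V_a(1)}D^{(a)}$. Hence $D>0$ almost surely.
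\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{A Bound on the Solution}\label{sec:apriori}
%%%%%%%%%%%%%%%%%%%%%%

We return to the full equation \eqref{eq:RG}. Because different partons have different means, we first remove the term linear in $\xi$. Define
\begin{align}
u_i=1-\phi_i\,,\qquad b_i=\xi\cdot\delta_i(t)\,,\qquad\tilde u_i=u_i+\im b_i=h_ie^{-y}f_i(t,y)\,,
\end{align}
with $\xi$ as in eq.~\eqref{eq:frame}. All constants below are uniform for bounded $\theta$.

Bounded support implies that $\tilde u$ and $\xi\cdot\nabla\tilde u$ are at most $C\min(|\xi|,|\xi|^2)$. By eq.~\eqref{eq:ineq}, $f$ and $\partial_yf$ are therefore bounded on finite time intervals, and
\begin{align}\label{eq:f0}
|f_i(0,y)|\le Ce^{-\kappa|y|}\,.
\end{align}
We also introduce $\eta=e^{-\zeta t-y/p}$, so that $e^{-3t}|\xi|=|\theta|\eta$. Then $|b_i|\le C\eta$ and $|\tilde R_i|\le C\min(\eta,\eta^2)$. Since $\partial_tb=Lb+\xi\cdot r$, the evolution equation becomes
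\begin{align}\label{eq:utilde}
\partial_t\tilde u_i=(L\tilde u)_i-\int K\,u_j(z\xi)\,u_l(\bar z\xi)-\tilde R_i\,.
\end{align}

\begin{lemma}\label{lem:apriori}
For all $t\ge0$ and real $y$, we have $|f_i(t,y)|\le C(1+t)^{-9/8}(1+y_+)$.
\end{lemma}

\begin{proof}
Suppressing the arguments $z\xi$ and $\bar z\xi$, we rearrange eq.~\eqref{eq:utilde} as
\begin{align}\label{eq:rearranged}
\partial_t\tilde u_i=\int K\Big[\frac{1+\phi_l}2\,\tilde u_j+\frac{1+\phi_j}2\,\tilde u_l-\tilde u_i\Big]+\frac\im2\int K\,(b_ju_l+u_jb_l)-\tilde R_i\,.
\end{align}
Equation~\eqref{eq:integer} with $N=2$ gives $|u_i|\le C|\xi|e^{-\lambda(2)t/2}$. By eqs.~\eqref{eq:ineq} and \eqref{eq:delta}, and since $\int Kz\bar z<\infty$, the last two terms are bounded by $C\eta^2$. The factors $(1+\phi)/2$ have modulus at most one. Hence $|f|$ is a subsolution of the linear equation,
\begin{align}\label{eq:sub}
\partial_t|f|\le G|f|+Ce^{-2\zeta t-\kappa y}\,.
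\end{align}
At zeros of $f$ this is justified by working with the convex function $(|f|^2+\epsilon^2)^{1/2}$, and taking $\epsilon\to0$ in the next equation.

Let $A\ge0$, $y>-A$ and $0\le s\le t$, and let $\tau$ now be the time at which $S$ reaches $-A$. Dynkin's formula gives
\begin{align}
|f(t,y)|\le{}&\bE_y\big[|f(t-s,S_s)|;\,\tau>s\big]+\bE_y\big[|f(t-\tau,-A)|;\,\tau\le s\big]\nn\\
&+C\int_0^s\df r\,e^{-2\zeta(t-r)}\,\bE_y\big[e^{-\kappa S_r};\,\tau>r\big]\,.
\end{align}
By lemma~\ref{lem:ballot}, the last expectation is at most $Ce^{\kappa A}(1+y+A)\,\omega(r)$. On the boundary we use $|\tilde u|\le C(1+\eta^2)$, which gives $|f(r,-A)|\le C(e^{-A}+e^{\kappa A-2\zeta r})$. To reach the boundary within one unit of time, $S$ must be within $pv$ of it. Lemma~\ref{lem:ballot} therefore also gives $\bP_y(r<\tau\le r+1)\le C(1+y+A)\,\omega(r)$. Summing over unit intervals, we find
\begin{align}\label{eq:master}
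|f(t,y)|\le\bE_y\big[|f(t-s,S_s)|;\,\tau>s\big]+Ce^{-A}+Ce^{\kappa A}(1+y+A)\,e^{-2\zeta(t-s)}\omega(s)\,.
\end{align}

Now take $s=t$ and $A=\frac98\ln(1+t)$. By eq.~\eqref{eq:f0}, the first term obeys the same bound as the third. Since $\kappa<1/3$, we have $\frac98\kappa-\frac32<-\frac98$, and the lemma follows for $y>-A$. For $y\le-A$ it follows from $|f|\le Ce^y(1+\eta)\le C(e^{-A}+e^{-\zeta t})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Non-Perturbative Factor}
%%%%%%%%%%%%%%%%%%%%%%

The exponent $9/8$ is not sharp, but it exceeds one, and this is enough to solve the equation at large $y$. We write eq.~\eqref{eq:utilde} as
\begin{align}
\partial_tf=Gf-\rho\,,\qquad\rho_i=\frac{e^y}{h_i}\Big[\int K\,u_j(z\xi)\,u_l(\bar z\xi)+\tilde R_i\Big]\,.
\end{align}
Let $\tilde y=y+\frac98\ln(1+t)$ and $X=e^{-\tilde y/p}$. Then $\eta\le CX$, and lemma~\ref{lem:apriori} implies $|u_i|\le C\min(1,X)$. Since $K\le C/(z\bar z)$, the integral in $\rho$ is at most $CX^2$ for $X\le1$, and at most $C(1+\ln X)$ for $X>1$. The whole bracket is thus bounded by $C\min(X,X^2)$, so that
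\begin{align}\label{eq:source}
|\rho_i(t,y)|\le C(1+t)^{-9/8}\,e^{-\kappa|\tilde y|}\,.
\end{align}

We combine the initial condition and the source into the vector valued measure
\begin{align}
\cM(\df r,\df y')=\big[f(0,y')\,\delta(r)-\rho(r,y')\big]\df r\,\df y'\,,\qquad r\ge0\,.
\end{align}
By eqs.~\eqref{eq:f0} and \eqref{eq:source}, $\int(1+|y'|)|\cM|<\infty$. Duhamel's formula reads
\begin{align}\label{eq:duhamel}
f(t,y)=\int_{r\le t}P_{t-r}(y'-y)\,\cM(\df r,\df y')\,.
\end{align}
In the range $t-r<t_0$ we interpret $P_{t-r}$ as a probability kernel. This range contributes $O(t^{-9/8})$, uniformly in $y$.

Set $y=0$ in eq.~\eqref{eq:duhamel} and multiply by $\sqrt t$. The left side tends to zero by lemma~\ref{lem:apriori}. On the right, the range $r>t/2$ contributes $O(t^{-1/8})$, while for $r\le t/2$ eq.~\eqref{eq:local} allows dominated convergence. We obtain the sum rule
\begin{align}\label{eq:sumrule}
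\int\varpi\cdot\cM=0\,.
\end{align}
The total source vanishes, and the solution is controlled by its dipole moment,
\begin{align}\label{eq:Psi}
\Psi(\theta)\equiv\sqrt{\frac2\pi}\,\frac1{\sigma^3}\int(y'\varpi+\chi)\cdot\cM(\df r,\df y')\,.
\end{align}

\begin{lemma}\label{lem:edge}
As $t\to\infty$, uniformly in real $y$,
\begin{align}\label{eq:edge}
f_i(t,y)=\frac{y_+}{t^{3/2}}\Big[\Psi(\theta)\,e^{-y^2/(2\sigma^2t)}+o(1)\Big]+O\big(t^{-9/8}\ln^2t\big)\,.
\end{align}
\end{lemma}

\begin{proof}
For $y\le0$ this is lemma~\ref{lem:apriori}. For $y>0$ the same lemma allows us to subtract $f(t,-y)$, so that
\begin{align}
f(t,y)=\int_{r\le t-t_0}Q_{t-r}(y,y')\,\cM(\df r,\df y')+O(t^{-9/8})\,.
\end{align}
For $r>t/2$ we have $\int\df y'(1+|y'|)|\rho(r,y')|\le Ct^{-9/8}\ln t$. The bound $1/(t-r)$ from eq.~\eqref{eq:imagebound} shows that this range contributes $O(t^{-9/8}\ln^2t)$. For $r\le t/2$, the other bound in eq.~\eqref{eq:imagebound} lets us integrate eq.~\eqref{eq:imagelimit} by dominated convergence. The term containing $\mathsf q$ is the only one that depends on $i$, and it drops out by eq.~\eqref{eq:sumrule}.
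\end{proof}

We can now identify the form of $\Psi$. Evaluating eq.~\eqref{eq:edge} at $y=t^{7/16}$ gives
\begin{align}\label{eq:LK}
\Psi(\theta)=\lim_{t\to\infty}\frac{t^{3/2}e^y}{h_i\,y}\,\big\langle1-e^{\im\xi\cdot(x-m)}+\im\xi\cdot(x-m)\big\rangle_i\,,\qquad\xi=\theta e^{vt-y/p}\,.
\end{align}
Replacing $\theta$ by $c\theta$ sends $f(t,y)$ to $c^pf(t,y-p\ln c)$, so $\Psi(c\theta)=c^p\Psi(\theta)$ for $c>0$. Since $\Psi$ is bounded on the unit sphere, it is continuous at the origin. By eq.~\eqref{eq:LK}, $e^{-\Psi}$ is a limit of characteristic functions of centered compound Poisson laws. L\'evy's continuity theorem shows that it is itself a characteristic function, and homogeneity makes it strictly $p$-stable. For $1<p<2$, every strictly stable law on $\mathbb R^k$ has the form \eqref{eq:stable} \cite{ST}.

%%%%%%%%%%%%%%%%%%%%%%
\subsection{Convergence}\label{sec:convergence}
%%%%%%%%%%%%%%%%%%%%%%

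We now set $\xi=\theta/w(t)$, which corresponds to $y=-\frac32\ln t$, and evolve from $t-s$ to $t$ with $s=t^{7/8}$.

Higher orders are negligible over this interval. Let $\phi'$ be the LO solution that agrees with $\phi$ at time $t-s$. As in eq.~\eqref{eq:sub}, the difference obeys $\partial_t|\phi-\phi'|\le L|\phi-\phi'|+|R|$. Since $L|\xi|=0$, the operator $|\xi|^{-1}L|\xi|$ generates a Markov process, and the maximum principle gives
\begin{align}\label{eq:compare}
|\phi_i(t,\xi)-\phi_i'(t,\xi)|\le Ce^{-7(t-s)}|\xi|\,.
\end{align}
This tends to zero, so we may use eq.~\eqref{eq:cascade} in both cases.

The factors in eq.~\eqref{eq:cascade} are $1-u_a$, where, with $V_a=V_a(s)$,
\begin{align}
u_a=h_{j_a}e^{-V_a}\,t^{3/2}f_{j_a}\big(t-s,\,V_a-\tfrac32\ln t\big)-\im z_a\,\xi\cdot\delta_{j_a}(t-s)\,.
\end{align}
The moduli of the last terms sum to at most $C|\xi|e^{-3(t-s)}\to0$. Lemma~\ref{lem:edge} then gives
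\begin{align}
\sum_a\big|u_a-\Psi\,h_{j_a}(V_a)_+e^{-V_a}\big|\le o(1)(1+D_s)+Ct^{3/8}(\ln t)^2\,W_s+C\!\!\sum_{V_a>t^{15/32}}\!\!V_ae^{-V_a}\,.
\end{align}
Each term on the right tends to zero in probability. For the first this follows from lemma~\ref{lem:D}. For the second it follows from eq.~\eqref{eq:W}, since $\sqrt s=t^{7/16}$ and $7/16>3/8$. The mean of the third is at most $C\,\bE_0[S_s;\,S_s>t^{1/32}\sqrt s]$ by eq.~\eqref{eq:tag}. This vanishes because $\bE_0\,e^{S_s/\sqrt s}$ is bounded, by eq.~\eqref{eq:spectral}.

Thus, in probability, $\sum_au_a\to\Psi D$ and $\sum_a|u_a|\to|\Psi|D$. Moreover $\max_a|u_a|\to0$, because $\min_aV_a\to\infty$. Therefore $\prod_a(1-u_a)\to e^{-\Psi D}$ in probability. The product has modulus at most one, so its expectation converges as well. This proves part (a).

For part (d) we need a bound that is uniform at small $\theta$. Take $|\theta|=1$, and apply eq.~\eqref{eq:master} with $s=t^{7/8}$, $A=\frac32\ln t$ and $y=-A+y_1$, where $y_1>0$. On the event $\tau>s$, lemma~\ref{lem:edge} gives
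\begin{align}
|f(t-s,S_s)|\le Ct^{-3/2}\big[S_s+A+t^{3/8}\ln^2t\big]\,.
\end{align}
Optional stopping of $S+d_J$ gives $\bE_y[S_s+A;\,\tau>s]\le y_1+C$, and lemma~\ref{lem:ballot} controls the remaining term. Hence $|f(t,y)|\le Ct^{-3/2}(1+y_1)$ for large $t$. With $\varrho=e^{-y_1/p}$, this implies
\begin{align}
\mathrm{Re}\big[1-\phi_i\big(t,\varrho\,\theta/w(t)\big)\big]\le C\varrho^p\big[1+\ln(1/\varrho)\big]\,,\qquad0<\varrho<1\,.
\end{align}
For $0<n<2$ we have $|Y|^n\propto\int_0^\infty\df\varrho\,\varrho^{-1-n}(1-\cos\varrho Y)$. For $n<p$, dominated convergence gives eq.~\eqref{eq:fractional}.

%%%%%%%%%%%%%%%%%%%%%%
\subsection{Non-Degeneracy of the Limit}
%%%%%%%%%%%%%%%%%%%%%%

It remains to show that $w(t)$ is the true width, and not merely an upper bound. We work at LO and fix $\theta$. Suppose first that $\theta\cdot x$ is not constant in at least one initial distribution. For $0<\epsilon\le1/2$, consider the auxiliary initial data
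\begin{align}
\phi_j^\epsilon(0,\xi)=1-\epsilon\big(1-|\phi_j(0,\xi)|^2\big)\ge|\phi_j(0,\xi)|\,.
\end{align}
These are characteristic functions of bounded symmetric variables, so everything above applies to them with $m=\delta=0$. By eq.~\eqref{eq:cascade}, $|\phi|\le\phi^{1/2}\le\phi^\epsilon\le1$ at all times. Consequently $\rho^\epsilon\ge0$ and $0\le f^\epsilon\le f^{1/2}$, and eq.~\eqref{eq:duhamel} gives $f^\epsilon\le C\epsilon$. Using lemma~\ref{lem:apriori} for $f^{1/2}$, we find
\begin{align}\label{eq:rhoeps}
0\le\rho_i^\epsilon(t,y)\le C\epsilon\,e^{-y}\min\big[\epsilon,\,(1+t)^{-9/8}(1+y_+)\big]\,.
\end{align}

The sum rule \eqref{eq:sumrule} lets us replace $y'$ by $y'+y_0$ in eq.~\eqref{eq:Psi}. The initial function $f^\epsilon(0,\cdot)$ is non-negative, non-zero and proportional to $\epsilon$. For a large fixed $y_0$, it therefore contributes $c\,\epsilon$ with $c>0$. The term $-\rho_j^\epsilon$ contributes negatively only where $(y'+y_0)\varpi_j+\chi_j>0$. In this region $y'$ is bounded below, and eq.~\eqref{eq:rhoeps} with dominated convergence shows that the contribution is $o(\epsilon)$. Hence $\Psi^\epsilon(\theta)>0$ for small $\epsilon$, and
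\begin{align}
\big|\Phi_i(\Psi(\theta))\big|\le\Phi_i(\Psi^\epsilon(\theta))<1\,.
\end{align}
So $\Psi(\theta)\ne0$, which by eq.~\eqref{eq:stable} means that $\mathrm{Re}\,\Psi(\theta)>0$.

Suppose next that $\theta\cdot x$ is constant for each parton, but that the constants differ. By eq.~\eqref{eq:variance} some variance becomes positive immediately, and we restart the argument from a slightly later time. This changes $w(t)$ only by an asymptotically constant factor.

In case HO, the constant in eq.~\eqref{eq:R} is $O(\alpha_s(\mu_0))$. As $\alpha_s(\mu_0)\to0$, the means converge to their LO values, and so does $\phi$, by eq.~\eqref{eq:compare} with $s=t$. Hence $\rho$ converges pointwise. The bounds \eqref{eq:f0} and \eqref{eq:source} are uniform in this limit, so eq.~\eqref{eq:Psi} converges too. This proves part (c).

Finally, take symmetric LO data, for which $\Psi$ is real and positive. Integrate eq.~\eqref{eq:RG} from $t$ to $t+r$ at $\xi=\theta/w(t)$, and let $t\to\infty$. Since $w(t+r)/w(t)\to e^{-vr}$, we have $\phi_i(t+r,\xi)\to\Phi_i(e^{-pvr}\Psi(\theta))$. Part (d) with $n=1$ bounds the bracket in eq.~\eqref{eq:RG} by $C\min(z,\bar z)$ at the soft endpoints, so the limit can be taken under the integral. Differentiating at $r=0$ gives eq.~\eqref{eq:wave}. Together with lemma~\ref{lem:D} and the flavor symmetry of the kernels, this proves part (b), and completes the proof of the theorem.

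%%%%%%%%%%%%%%%%%%%%%%
\section{Scaling Behavior of Charge Distributions and Their Moments}\label{sec:scaling}
%%%%%%%%%%%%%%%%%%%%%%

Having established the general result, we apply it to the main example of ref.~\cite{LM}, the joint distribution $T_i^{+-}(x_+,x_-)$ of the energy in positive and negative hadrons. We assume throughout this section that $\mathrm{Re}\,\Psi(\theta)>0$ for $\theta\ne0$. By part (c), this holds at LO unless the initial distributions all lie on one line.

We begin with the charge asymmetry. Charge conjugation makes the gluon distribution symmetric. Thus $m_+=m_-$, and eq.~\eqref{eq:LK} with $i=g$ gives $\Psi(\theta_+,\theta_-)=\Psi(\theta_-,\theta_+)$. It follows that $\Psi(\theta,-\theta)$ is real, and
\begin{align}
\big\langle e^{\im\theta(x_+-x_-)/w(t)}\big\rangle_i\to\Phi_i\big(c_{\mathcal Q}|\theta|^p\big)\,,\qquad c_{\mathcal Q}=\Psi(1,-1)>0\,.
\end{align}
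The limiting asymmetry distributions of all $2n_f+1$ partons are therefore fixed by one non-perturbative number. Up and down quarks acquire the same symmetric shape, because their means vanish faster than the width. For an ordinary track function, $k=1$, the measure $\Sigma$ consists of two weights, so three numbers survive in total.

Although the covariance of $x_+$ and $x_-$ vanishes in the UV \cite{LM}, the two variables do not become independent. Let $Y_\pm=D^{1/p}Z_\pm$ be their rescaled limits. If these were independent, part (d) would make $\bE|Y_+Y_-|^{p/2}$ finite. However, this equals $\bE_i[D]\,\bE|Z_+Z_-|^{p/2}$, and $\bE_i[D]=\infty$ by eq.~\eqref{eq:tail}. The common perturbative scale correlates the sizes of the two fluctuations at arbitrarily high energy.

Part (d) also gives predictions with no non-perturbative input at all. For any $\theta\ne0$ and $0<n<p$,
\begin{align}
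\lim_{t\to\infty}\frac{\langle|\theta\cdot(x-m)|^n\rangle_q}{\langle|\theta\cdot(x-m)|^n\rangle_g}=\frac{\bE_q[D^{n/p}]}{\bE_g[D^{n/p}]}\,.
\end{align}
For example, the asymptotic ratio of the quark and gluon mean absolute deviations is the same for the charged energy fraction as for the charge asymmetry.

Finally, we compare with the inputs to the factorization theorems for energy correlators. Expressed through the coupling, eqs.~\eqref{eq:fractional} and \eqref{eq:integer} give
\begin{align}
\big\langle|\theta\cdot(x-m)|^n\big\rangle_i&\propto\alpha_s^{nv/\beta_0}\Big(\ln\frac1{\alpha_s}\Big)^{-3n/(2p)}\,,&&0<n<p\,,\nn\\
\big\langle[\theta\cdot(x-m)]^N\big\rangle_i&\propto\alpha_s^{\lambda(N)/\beta_0}\,,&&N=2,3,\ldots
\end{align}
The second line applies when the contraction of $C^{(N)}$ with $\theta$ is non-zero, which eq.~\eqref{eq:variance} guarantees at LO for $N=2$. Since $\lambda(N)<Nv$ for every $N\ge2$, the region $|x-m|=O(w)$ holds almost all of the probability, but gives a vanishing share of these integer moments. The higher moments in $\langle\cE_{R_1}\cdots\cE_{R_k}\rangle$ are thus asymptotically sensitive to rare events. In particular, a joint track function rescaled by its own standard deviation still tends to a delta function, and not to a Gaussian.

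%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:conc}
%%%%%%%%%%%%%%%%%%%%%%

In this paper we resolved the UV fixed point of the joint track functions. In place of convergence to a delta function, we obtained the exact asymptotic width and the limiting distribution, for any number of quantum numbers. The limit factorizes into a perturbative function for quarks or gluons and a single flavor independent stable law. Its form is decided by the inequality $2\lambda'(2)<\lambda(2)$ for the twist-two anomalous dimension at spin three, which holds in QCD and fails in pure Yang-Mills theory.

The result has two limitations. First, it is unconditional only for the LO kernels. Beyond LO we assumed regular kernels and non-negative track functions, and we established a non-zero $\Psi$ only for a sufficiently weak initial coupling. Second, it is asymptotic. Between $10$ GeV and $1$ TeV the variable $t$ changes by only about $0.1$, so we do not expect the limiting shape to be reached at colliders. There is no conflict with the success of Gaussian parametrizations at those energies.

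It would be interesting to remove the positivity assumption, and to extend the analysis to the generalized detectors of ref.~\cite{GLM}. We expect that varying their energy weight moves the variance across the freezing point. The role played here by the non-integer spin $J=p+1$ also motivates the study of fractional moments of track functions, which could be extracted from the same data as the integer moments.

\end{document}
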